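\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cT}{\mathscr T}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\aR}{{}^{\ast}\R}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title{A definable rigid nonstandard model of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show in $\ZFC$ that the reals have a definable, countably saturated
elementary extension which is Cauchy complete and has no field automorphism
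other than the identity. Any prescribed degree of saturation can be reached.
We also show that the automorphism groups of complete hyperreal fields with a
prescribed degree of saturation are exactly the left-orderable groups.
\end{abstract}

\section*{Introduction}

The real line is unique in a strong sense: between two Dedekind complete
ordered fields there is exactly one field isomorphism. Keisler
\cite[\S\,11]{k} raised the problem of the unique existence of the hyperreal
line, and two kinds of answer are known.

Saturated and special models are determined up to isomorphism by their
cardinality; see \cite{k}, and \cite{ham} for the role of the continuum
hypothesis. However, the back-and-forth argument behind this also gives a
field automorphism moving any positive infinite element to any other. The
isomorphism is never unique, and nothing in the field indicates which
elements are the hyperintegers.

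Kanovei and Shelah \cite{ks} instead singled out one countably saturated
extension by a definition in $\ZFC$. Their construction has been extended to
enlargements \cite{h} and carried out under weaker forms of choice
\cite{hkkl}. These results do not control the automorphisms of the field. We
show that a definable hyperreal field can be as rigid as $\R$.

Let $\cL$ be the language with symbols for all finitary relations and
functions on $\R$. A \emph{model} is an $\cL$-elementary extension of $\R$. It
is \emph{$\sigma^+$-saturated} if it realizes every finitely satisfiable set
of at most $\sigma$ formulas with parameters; countable saturation is the case
$\sigma=\aleph_0$. It is \emph{complete} if it is not dense in any larger
ordered field. A \emph{field automorphism} is required to preserve only $+$
and $\cdot$, and hence the order.

\begin{theorem}[$\ZFC$]\label{main}
There is a definable, complete, countably saturated model $\aR$ whose only
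field automorphism is the identity. For every infinite cardinal $\sigma$ there
is a $\sigma^+$-saturated model with the same properties, definable from
$\sigma$.
\end{theorem}

Thus a field isomorphic to $\aR$ is isomorphic to it in only one way. With no
further choice, it receives a set of standard reals, a set of hyperintegers,
and an extension of every real function. The same method determines all
possible automorphism groups.

\begin{theorem}[$\ZFC$]\label{groups}
Let $\sigma$ be an infinite cardinal. A group is isomorphic to the group of
field automorphisms of a complete $\sigma^+$-saturated model if and only if it
is left-orderable. The model can be chosen so that all its field automorphisms
preserve every relation of $\cL$.
\end{theorem}

Rigid non-archimedean real closed fields were constructed by Shelah \cite{sh}
under additional hypotheses and by Mekler and Shelah \cite{ms} in $\ZFC$.
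These constructions defeat potential automorphisms by means of prediction
principles, and depend on many choices. Marker and Steinhorn \cite{mst} found
countable examples. Keisler and Schmerl \cite{ksch} constructed complete
models with prescribed saturation. Schmerl \cite{sch} realized all
left-orderable groups as automorphism groups of models of arithmetic. The
difficulty in Theorem~\ref{main} is that definability is obtained in
\cite{ks} by making all choices at once, which leaves no freedom to choose
against an automorphism.

Our proof makes no predictions. Given a suitable family of submodels, we add
on top of a model all formal series of a certain transfinite length whose
digits come from one of these submodels. A diagonal argument shows that the
field structure then recognizes the family. We apply this to the submodels
generated by the four forms $x$, $y$, $x+y$, $x+cy$ at many generic points
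$(x,y)$, and to a fifth, auxiliary family. This makes the slope $c$
recognizable, which is enough to fix every element.

The use of all ultrafilters, linearly ordered with repetitions, is taken from
\cite{ks}. Products of definable types go back to Gaifman \cite{g}. The four
forms imitate the method of distinguished submodules in module theory
\cite{c}. Completeness comes from a pressing-down argument familiar in the
model theory of arithmetic; compare \cite{ksch}. We use two partition
theorems, those of Gallai and Milliken, which are stated below.

\section{The ultrafilters}\label{s1}

Fix an infinite cardinal $\sigma$. For an ultrafilter $U$, the expression
$Uv\,\psi(v)$ stands for $\{v:\psi(v)\}\in U$. We need ultrafilters of three
kinds.

Let $\Omega$ be the set of finite subsets of $\sigma$. An ultrafilter $D$ on
$\Omega$ is \emph{fine} if $Ds\,(\xi\in s)$ for every $\xi<\sigma$. Such
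ultrafilters clearly exist.

A \emph{grid ultrafilter} is an ultrafilter $G$ on the triples
$(x,y,u)\in\Z^3$ such that, for all $i,j,n\in\Z$ and $S\subseteq\Z^2$,
\begin{equation}\label{grid}
G(x,y,u)\ \bigl[\,u>n\ \text{ and }\
\bigl((x,y)\in S\Leftrightarrow(x+iu,\,y+ju)\in S\bigr)\bigr].
\end{equation}
Gallai's theorem \cite{grs} says that for every finite colouring of $\Z^2$ and
every finite $\Phi\subseteq\Z^2$, some set $(x,y)+u\Phi$ with $u\ge1$ is
monochromatic. Replacing $\Phi$ by a multiple, we can make $u$ as large as we
wish. So the sets in \eqref{grid} have the finite intersection property, and
grid ultrafilters exist.

A \emph{tree system} assigns to all $k,n\in\N$ and
$\bar z=(z_1,\dots,z_n)\in(\Z^k)^n$ an ultrafilter $W^k_{\bar z}$ on the
points $(\eps_0,\dots,\eps_{k-1},t_1,\dots,t_n)\in\Q^{k+n}$, subject to two
conditions.
\begin{itemize}
\item[(T1)] For almost all points, every $\eps_i$ is positive, and
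$$
|t_j-t_l-(z_j(i)-z_l(i))\eps_i|\le\eps_i
\quad\text{whenever }z_j\res i=z_l\res i.
$$
\item[(T2)] Let $s\subseteq k$, and let $j_1,\dots,j_p$ be distinct indices
such that any two different sequences among $z_{j_1},\dots,z_{j_p}$ first
differ at a position in $s$. Then the projection of $W^k_{\bar z}$ to the
coordinates $(\eps_i)_{i\in s},t_{j_1},\dots,t_{j_p}$ is
$W^{|s|}_{\bar z'}$, where $\bar z'=(z_{j_1}\res s,\dots,z_{j_p}\res s)$.
\end{itemize}
Here $z\res s$ is regarded as a sequence of length $|s|$.

\begin{lemma}
Tree systems exist.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite alphabet. A map $e$ from $\Sigma^{\le k}$ or
$\Sigma^{<\omega}$ to $\Sigma^{<\omega}$ is \emph{strong} if the length of
$e(z)$ depends only on the length of $z$, and always
$e(z)\cat x\subseteq e(z\cat x)$. Milliken's theorem \cite{m} says that, for
every finite colouring of the strong maps on $\Sigma^{\le k}$, there is a
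strong map $E$ on $\Sigma^{<\omega}$ such that all maps $E\circ e$ have the
same colour.

An instance of (T1), or of (T2) tested on a single set
$S\subseteq\Q^{|s|+p}$, is a closed condition in a product of compact spaces
of ultrafilters. It suffices to satisfy finitely many instances. Choose
$L\ge1$ so that $\Sigma=\Z\cap[-L,L]$ contains all entries of the sequences
involved, and put $\beta=2L+1$. For a strong map $e$ on $\Sigma^{\le k}$ whose
values have lengths $l_0<\dots<l_k$, let $p(e,\bar z)$ be the point
$$
\eps_i=\beta^{-l_i},\qquad t_j=\sum_{r<l_k}e(z_j)(r)\,\beta^{-r}.
$$
It satisfies the inequalities of (T1), since
$2L\sum_{r>l_i}\beta^{-r}=\beta^{-l_i}$.

For each of our instances of (T2), colour the strong maps $e$ on
$\Sigma^{\le|s|}$ according to whether $p(e,\bar z')\in S$. Finitely many
applications of Milliken's theorem give one $E$ for all these colourings. For
$\bar z$ with entries in $\Sigma$, let $W^k_{\bar z}$ be principal at
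$p(E\res\Sigma^{\le k},\bar z)$.

To check an instance of (T2), enumerate $s\cup\{k\}$ as $s_0<\dots<s_{|s|}$.
If $y\in\Sigma^i$ is an initial segment of some $z_{j_q}\res s$, put
$e(y)=z_{j_q}\res s_i$. This is well defined by the hypothesis of (T2).
Padding with zeros at the other nodes, we obtain a strong map $e$ on
$\Sigma^{\le|s|}$ with lengths $s_i$. The projection of
$p(E\res\Sigma^{\le k},\bar z)$ is $p(E\circ e,\bar z')$. It lies in $S$ if
and only if $p(E\res\Sigma^{\le|s|},\bar z')$ does.
\end{proof}

For a set $S$, let $\theta(S)$ be the cardinality of the transitive closure of
$S\cup\omega$. A \emph{name} for $s\in S$ is a subset of $\theta(S)$ which
codes, by G\"odel pairing, a structure isomorphic to the transitive closure of
$\{s\}$ with the membership relation. Each element has a name, by the axiom of
choice, and a name determines its element. The set $\Nm(S)$ of all names is
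definable from $S$ and is linearly ordered lexicographically.

Let $A$ be the set of names of all triples consisting of a fine ultrafilter, a
grid ultrafilter and a tree system. Write $(D_a,G_a,W_a)$ for the triple named
by $a\in A$. Put
$$
\chi=\bigl(|A|+2^{2^\sigma}\bigr)^\sigma,\qquad
\nrm S=(|S|+\chi)^\sigma\quad\text{for any set }S.
$$

\section{The extensions}\label{s2}

For a model $M$ we write $\N(M)$ and $\Z(M)$ for its natural numbers and its
integers. If $Y\subseteq M$, then $\hull Y$ is the closure of $Y$ under the
functions of $\cL$. It is an elementary submodel of cardinality at most
$|Y|+\chi$. An elementary extension $N$ of $M$ is an \emph{end extension} if
$\N(M)$ is an initial segment of $\N(N)$.

Let $U=(U_z)_{z\in\Z^r}$ be a family of ultrafilters on $\Q^n$. For every
formula $\psi(v,y)$, the relation
$\psi^U(z,y)\Leftrightarrow U_zv\,\psi(v,y)$ belongs to $\cL$. If
$z\in\Z(M)^r$, then by transfer
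$$
U_z|M=\{\psi(v,b):\ b\text{ is a tuple in }M,\ M\models\psi^U(z,b)\}
$$
is a complete type over $M$. We call $z$ a \emph{parameter} of this type.

\begin{lemma}\label{shadow}
Let $v$ realize $U_z|M$, let $b$ be a tuple in $M$, and suppose that
$r=f(v,b)$ is bounded in absolute value by an element of $M$. Then there is
$r'\in\hull{z,b}$ such that $|r-r'|$ is less than every positive element of
$M$. If $r$ is a hyperinteger, then $r=r'$.
\end{lemma}

\begin{proof}
For standard $z$ and $y$, let $\bar f(z,y)$ be the limit of $f(\cdot,y)$ along
$U_z$ if it is finite, and $0$ otherwise. A function bounded almost everywhere
converges to this limit, and equals it almost everywhere if its values are
almost everywhere integers. By transfer, $r'=\bar f(z,b)$ is as required.
\end{proof}

A \emph{block} over $M$ is a complete type over $M$, in any set of variables,
whose restriction to each finite tuple has the form $U_z|M$. Suppose that $I$
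is a linear order and $p_i$, $i\in I$, are blocks in disjoint variables. Let
$i_1<\dots<i_n$, and let $p_{i_l}$ restrict to $U^l_{z_l}|M$ on a tuple $v_l$.
Assign to $(v_1,\dots,v_n)$ the type given by the iterated quantifier
$$
U^1_{z_1}v_1\ \dots\ U^n_{z_n}v_n,
$$
with parameter $(z_1,\dots,z_n)$. These assignments agree with each other.
Indeed, if $U_z|M$ and $U'_{z'}|M$ agree on the variables of $\psi$, then
$\psi^U(z,y)\leftrightarrow\psi^{U'}(z',y)$ holds in $M$ for all $y$, and by
transfer the outer quantifiers respect such an equivalence.

The resulting type determines a model $M[I]$, the \emph{product extension}. It
consists of the terms in the variables and the elements of $M$, modulo the
equalities in the type. The variables become its \emph{generators}. If $J$ is
an initial segment of $I$, then a tuple of generators from the blocks outside
$J$ realizes a type $U_z|M[J]$. By Lemma~\ref{shadow}, $M[I]$ is therefore an
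end extension of $M[J]$, and in particular of $M$.

Each $a\in A$ provides two kinds of blocks. The \emph{grid block} is the type
$G_a|M$ in variables $x,y,u$. It needs no parameter. In a product, its
generator $u$ exceeds the whole model generated by $M$ and the earlier blocks.
By \emph{the grid blocks along} a linear order $J$ we mean the family indexed
by $J\times A$, ordered lexicographically, in which $(j,a)$ carries a copy of
$G_a|M$.

The \emph{tree block} of a set $\cT\subseteq\Z(M)^\lambda$ has variables
$\eps_\alpha$ for $\alpha<\lambda$ and $t_\eta$ for $\eta\in\cT$. Let
$\eta_1,\dots,\eta_n\in\cT$ be distinct, and let a finite set
$s\subseteq\lambda$ contain the position of the first difference of any two of
them. The type of $(\eps_\alpha)_{\alpha\in s},t_{\eta_1},\dots,t_{\eta_n}$ is
given by $W_a$ with parameter $(\eta_1\res s,\dots,\eta_n\res s)$. By transfer
of (T2) these types agree. By transfer of (T1), $\eps_\alpha>0$ and
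\begin{equation}\label{tree}
|t_\eta-t_\nu-(\eta(\alpha)-\nu(\alpha))\eps_\alpha|\le\eps_\alpha
\quad\text{whenever }\eta\res\alpha=\nu\res\alpha.
\end{equation}
One may think of $t_\eta$ as $\sum_\alpha\eta(\alpha)\eps_\alpha$.

To obtain saturation we also use the ultrapower of \cite[\S\S\,1--2]{ks}, with
$\Omega$ in place of $\N$. For a structure $S$, consider the functions
$f:\Omega^A\to S$ which depend on finitely many coordinates. A property
depending only on the coordinates $a_1<\dots<a_n$ holds almost everywhere if
it holds under the quantifier $D_{a_n}s_n\dots D_{a_1}s_1$. The quotient
$S^D$ by equality almost everywhere satisfies \L o\'s's theorem for all
relations on $S$. Each $f$ takes at most $\sigma$ values, and
$|S^D|\le\nrm S$.

\section{The tower}\label{s3}

Put $\rho=\sigma^{++}$, so that $\rho\le\chi$. A \emph{tower} is a continuous
elementary chain of models, divided into $\rho$ stages. Stage $\alpha$ leads
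from $M_\alpha$ to $M_{\alpha+1}$. It consists of a well-ordered sequence of
product extensions, at least one of which contains a grid block, followed by
one ultrapower. At all limits we take direct limits, and we treat the
canonical embeddings as inclusions. The \emph{union} of the tower is
$M=\bigcup_{\alpha<\rho}M_\alpha$.

\begin{lemma}\label{satcom}
The union of a tower is $\sigma^+$-saturated and complete.
\end{lemma}

\begin{proof}
Let $\{\psi_\xi(v):\xi<\sigma\}$ be finitely satisfiable. Its parameters lie
in a model $N$ of the tower whose successor is $N^D$. For $s\in\Omega$, choose
$f(s)\in N$ satisfying all $\psi_\xi$ with $\xi\in s$. Regard $f$ as a
function of one coordinate $a\in A$. Since $D_a$ is fine, its class satisfies
every $\psi_\xi$.

For $\delta<\rho$, write $r\approx_\delta r'$ if $|r-r'|$ is less than every
positive element of $M_\delta$. Call $r$ \emph{$\delta$-approximable} if for
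every positive $\eps\in M_\delta$ it is within $\eps$ of an element of
$M_\delta$. Suppose that $\operatorname{cf}\delta=\sigma^+$. We claim that
every $\delta$-approximable $r\in M$ is $\approx_\delta$ to an element of
$M_\delta$.

By induction along the tower, it is enough to show that such an element of a
successor model beyond $M_\delta$ is $\approx_\delta$ to an element of the
preceding model. For a product extension this follows from
Lemma~\ref{shadow}. For an ultrapower, let $r$ be the class of $f$. Since each
$M_\alpha$ is bounded in $M_{\alpha+1}$, there is a decreasing sequence
$(\eps_\iota)_{\iota<\sigma^+}$ coinitial in the positive part of $M_\delta$.
Choose $b_\iota\in M_\delta$ within $\eps_\iota$ of $r$. By \L o\'s's theorem
some value of $f$ is within $\eps_\iota$ of $b_\iota$. As $f$ has at most
$\sigma$ values, a single value $r'$ serves for cofinally many $\iota$. Then
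$r\approx_\delta r'$, and the claim is proved.

Now let $z$ belong to an ordered field in which $M$ is dense. Choose
$r_\alpha\in M$ with $r_\alpha\approx_\alpha z$, for $\alpha<\rho$. For
stationarily many $\delta$ of cofinality $\sigma^+$, all $r_\alpha$ with
$\alpha<\delta$ lie in $M_\delta$. For these $\delta$ the element $r_\delta$
is $\delta$-approximable, so $z\approx_\delta b_\delta$ for some
$b_\delta\in M_\delta$. By Fodor's lemma there is $\gamma$ with
$b_\delta\in M_\gamma$ for unboundedly many $\delta>\gamma$. These elements of
$M_\gamma$ are pairwise $\approx_\gamma$, so they all equal one element $b$.
Then $|z-b|$ is less than every positive element of $M$, and $z=b$ by density.
\end{proof}

Fix a model $N$ in a tower with union $M$. Take a rank initial segment
$V_\gamma$ of the universe containing $N$ and all the objects to be
considered in connection with it. Apply to $V_\gamma$, with all its relations,
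just the ultrapowers which occur in the tower after $N$, taking direct limits
at limit steps. This gives an elementary extension of $V_\gamma$. Each set $B$
acquires an extension $B^\circ\supseteq B$, and each function $f$ an extension
$f^\circ$.

\begin{lemma}\label{later}
\begin{enumerate}
\item[\rm(i)] $N^\circ$ is naturally an elementary submodel of $M$, and $M$ is
an end extension of it. The same holds for $H^\circ$ whenever $N$ is an end
extension of $H$.
\item[\rm(ii)] $|B^\circ|\le\nrm B$.
\item[\rm(iii)] Every element of $B^\circ$ has the form $f^\circ(e)$, where
$f:\sigma\to B$ and $e\in\sigma^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), argue by induction along the tower. Product extensions are end
extensions. If $N_2$ is an end extension of $N_1$, then $N_2^D$ is an end
extension of $N_1^D$, by \L o\'s's theorem. The property passes to direct
limits. Finally, $N^\circ$ is an end extension of $H^\circ$ by transfer.

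Part (ii) holds since there are at most $\rho\le\chi$ ultrapowers, and each
preserves the bound $\nrm B$. For (iii), induction shows that each element of
$B^\circ$ belongs to $S^\circ$ for some $S\subseteq B$ of size at most
$\sigma$. Let $f$ map $\sigma$ onto $S$.
\end{proof}

Define the \emph{weight} of $r\in M$ by
$$
w(r)=\aleph_0+\bigl|\{n\in\Z(M):|n|\le|r|\}\bigr|.
$$
A field automorphism $\varphi$ maps the hyperintegers to points at mutual
distance at least $1$, which have distinct integer parts. Hence
$w(r)\le w(\varphi(r))$, and by symmetry
\begin{equation}\label{weight}
w(\varphi(r))=w(r).
\end{equation}
For an infinite cardinal $\vartheta$, division with remainder shows that
$\{r:w(r)\le\vartheta\}$ is a convex subring of $M$. By Lemma~\ref{later},
\begin{equation}\label{bound}
w(r)\le\nrm H\quad\text{if $r\in H^\circ$ and $N$ is an end extension of $H$.}
\end{equation}

\section{The marking}\label{s4}

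Let $K$ be a model and let $X\subseteq\N(K)$ be non-empty. We define an
extension $N$ of $K$, the \emph{marking of $X$ over $K$}, by two successive
product extensions $K\prec K_1\prec N$. No choices are involved.

Put $\vartheta=(|K|+\chi^+)^\sigma$. Let $K_1$ be the extension of $K$ by the
grid blocks along $(\vartheta^++1)\times X$, where $X$ has the order of $K$.
Its generators are $x_k,y_k,u_k$, where
$$
k=(\xi,c,a)\in I=(\vartheta^++1)\times X\times A,
$$
and $I$ is ordered lexicographically. Write $c_k$ for the middle coordinate of
$k$. Let $K_0$ be generated over $K$ by the blocks with $\xi<\chi^+$. Then
$K_1$ is an end extension of $K_0$, and $\nrm{K_0}\le\vartheta$.

Let $K^{(k)}$ be generated over $K$ by all the generators except $u_k$. For
$i,j\in\Z(K)$ there is an elementary embedding
$$
S^k_{ij}:K^{(k)}\to K_1,\qquad x_k\mapsto x_k+iu_k,\quad y_k\mapsto y_k+ju_k,
$$
which fixes $K$ and the generators of all other blocks. Indeed, by
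\eqref{grid} this substitution does not affect the iterated quantifier applied
to a formula in which $u_k$ does not occur. That statement holds for all
standard $i,j$, so it transfers to $K$.

Put
$$
\ell^1_k=x_k,\qquad \ell^2_k=y_k,\qquad \ell^3_k=x_k+y_k,\qquad
\ell^4_k=x_k+c_ky_k.
$$
Let $\cP$ be the set of finite subsets of $I$. For $P\in\cP$ define
\begin{align*}
B^m_P&=\bigl\langle K\cup\{\ell^m_k:k\in I\}\cup
\{x_k,y_k,u_k:k\in P\}\bigr\rangle\qquad(m=1,2,3,4),\\
B^5_P&=\{r\in K_1:\ r\in K^{(k)}\text{ and }S^k_{10}(r)=r
\text{ for all }k\notin P\}.
\end{align*}
For each $m\le5$ the sets $B^m_P$ are elementary submodels containing $K$.
They increase with $P$, and their union is $K_1$. Since $u_k\ne0$,
\begin{equation}\label{notflat}
x_k\in B^5_P\ \Longrightarrow\ k\in P.
\end{equation}

The next lemma says that the four forms admit no non-degenerate imitation with
a slope outside $X$.

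\begin{lemma}\label{web}
Let $d\in K\setminus X$, $C\in K$, $P\in\cP$, and $f_m\in\Z(B^m_P)$ for
$m=1,2,3,4$. If
$$
|f_3-f_1-f_2|\le C\quad\text{and}\quad|f_4-f_1-df_2|\le C,
$$
then $f_1\in B^5_P$.
\end{lemma}

\begin{proof}
Fix $k\notin P$. Write $f_m=F_m(\ell^m_k)$, where $F_m$ is definable with
parameters fixed by all the maps $S^k_{ij}$. Put
$g_m(i)=F_m(\ell^m_k+iu_k)$. The hyperinteger $b=f_3-f_1-f_2$ lies in $K$,
because $K_1$ is an end extension of $K$. Applying $S^k_{ij}$, we get, for all
$i,j\in\Z(K)$,
$$
g_3(i+j)=g_1(i)+g_2(j)+b,\qquad
|g_4(i+c_kj)-g_1(i)-dg_2(j)|\le C.
$$
By the equation, $g_1(i+1)-g_1(i)=g_2(j+1)-g_2(j)$ for all such $i,j$. Call
this common value $r$; it is a hyperinteger of $K_1$. The functions $g_m$ are
definable in $K_1$, and $\Z(K)$ is convex in $\Z(K_1)$. So induction in $K_1$
gives
$$
g_1(i)=f_1+ir,\qquad g_2(j)=f_2+jr\qquad(i,j\in\Z(K)).
$$
Use the inequality at $(0,0)$ and at $(-c_kj,j)$. It follows that
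$|jr(c_k-d)|\le2C$ for every $j\in\Z(K)$. But $c_k-d$ is a non-zero element of
$K$. Hence $|r|<1$, so $r=0$ and $S^k_{10}(f_1)=g_1(1)=f_1$.
\end{proof}

The second product extension consists of five consecutive segments of blocks
over $K_1$. Its initial parts form a chain of end extensions
$$
K_1=H_1\prec H_1'\prec H_2\prec\dots\prec H_5'\prec H_6=N.
$$
Suppose that $H_m$ has been defined. Put
$$
\lambda_m=\nrm{H_m},\qquad
\cT_m=\bigcup_{P\in\cP}\Z(B^m_P)^{\lambda_m}.
$$
Segment $m$ begins with the tree blocks of $\cT_m$, one for each $a\in A$, in
the order of $A$. They generate $H'_m$ over $H_m$. It continues with the grid
blocks along the ordinal $\nrm{H'_m}^++1$, which generate $H_{m+1}$. The
purpose of these grid blocks is to provide elements of large weight.

\begin{lemma}\label{trace}
For each $m\le5$, the model $H_{m+1}$ is the union of a directed family
$(E_q)_{q\in Q}$ of elementary submodels, with $|Q|\le|H_m|$, such that for
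every $q$ there is $P(q)\in\cP$ with
$$
\Z(E_q)\cap K_1\subseteq B^m_{P(q)}.
$$
\end{lemma}

\begin{proof}
Let $Q$ consist of the pairs $q=(b,P)$, where $b\subseteq H_m$ is finite and
$P\in\cP$. Let $E_q$ be generated by $b$, by $B^m_P$, and by all generators of
segment $m$ except those $t_\eta$ for which the range of $\eta$ is not
contained in $B^m_P$. This is a directed family of the required size with
union $H_{m+1}$.

Given $q$, fix a tuple $p$ in $K_1$ and a tuple $v$ of generators of the
earlier segments with $b\subseteq\hull{p,v}$. Let $z$ be a parameter of the
type of $v$ over $K_1$. Choose $P(q)\supseteq P$ so that $p$ and $z$ lie in
$B^m_{P(q)}$. An element of $E_q$ has the form $f(v,v',p,p')$, where $p'$ is in
$B^m_P$ and $v'$ consists of the permitted generators of segment $m$. By the
definition of the blocks, the type of $(v,v')$ over $K_1$ has a parameter
$(z,z')$ with $z'$ in $B^m_P$. If the element is a hyperinteger of $K_1$, then
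Lemma~\ref{shadow} puts it in $\hull{z,z',p,p'}\subseteq B^m_{P(q)}$.
\end{proof}

\section{The invariance}\label{s5}

This section proves the main property of the marking.

\begin{proposition}\label{key}
Suppose that the marking of $X$ over $K$ occurs in a tower with union $M$, and
let $\varphi$ be a field automorphism of $M$. If $c\in X$ and
$\varphi(c)\in K$, then $\varphi(c)\in X$.
\end{proposition}

We keep the notation of Section~\ref{s4}, and use the operation $\circ$
associated with the model $N$ defined there. For $P\in\cP^\circ$, let
$Z^m_P\subseteq\Z(K_1)^\circ$ be the value at $P$ of the extension of the
family $P\mapsto\Z(B^m_P)$. Write $r\sim r'$ if $|r-r'|$ is less than a
standard integer.

For $m\le5$ consider the convex ring
$$
O_m=\{r\in M:w(r)\le\nrm{H'_m}\}.
$$
It is invariant under field automorphisms by \eqref{weight}, and it contains
$(H'_m)^\circ$ by \eqref{bound}. Let $h_m\in\N(H_{m+1})$ be the generator $u$
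of a grid block of segment $m$ with first index $\nrm{H'_m}^+$. There are
$\nrm{H'_m}^+$ distinct generators $u$ below it, so $h_m$ exceeds all of
$O_m$.

Call a set $Y\subseteq M$ \emph{$m$-summable} if there are elements
$t_\eta\in O_m$, for $\eta\in Y^{\lambda_m}$, and positive units
$\eps_\alpha$ of the ring $O_m$, for $\alpha<\lambda_m$, such that
\begin{equation}\label{summ}
\frac{t_\eta-t_\nu}{\eps_\alpha}\sim\eta(\alpha)-\nu(\alpha)
\quad\text{whenever }\eta\res\alpha=\nu\res\alpha.
\end{equation}
Field automorphisms preserve $m$-summability. By \eqref{tree}, every subset of
$\Z(B^m_\emptyset)$ is $m$-summable. The next two lemmas show that summability
comes close to characterizing the subsets of the sets $Z^m_P$.

\begin{lemma}\label{nec}
Suppose that $Y$ is $m$-summable and is bounded in absolute value by an
element of $K_1$. Then there is $P\in\cP^\circ$ such that every $y\in Y$ is
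$\sim$ to an element of $Z^m_P$.
\end{lemma}

\begin{proof}
Assume $Y\ne\emptyset$, and write $h,\lambda,O$ for $h_m,\lambda_m,O_m$. Take
$t_\eta$ and $\eps_\alpha$ as in \eqref{summ}, and put
$n_\eta=\lfloor ht_\eta\rfloor$. Since $|n_\eta|\le h^2$, Lemma~\ref{later}
gives $n_\eta\in H_{m+1}^\circ$.

Take the family of Lemma~\ref{trace}, and let $(E^\circ_q)_{q\in Q^\circ}$ be
its extension. This is a directed family of submodels with union
$H_{m+1}^\circ$. We have $|Q^\circ|\le\nrm{H_m}=\lambda$, so we may write
$Q^\circ=\{q_\alpha:\alpha<\lambda\}$.

There are $\alpha<\lambda$ and $s\in Y^\alpha$ with the following property:
\begin{equation}\label{full}
\text{for each }y\in Y\text{ there is }\eta_y\in Y^\lambda
\text{ extending }s\cat y\text{ with }n_{\eta_y}\in E^\circ_{q_\alpha}.
\end{equation}
Otherwise we could define $\eta\in Y^\lambda$ by recursion, letting
$\eta(\alpha)$ be a counterexample to \eqref{full} for $s=\eta\res\alpha$.
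Then $n_\eta$ would belong to no $E^\circ_{q_\alpha}$.

Fix such $\alpha$ and $\eta_y$, and fix $y_0\in Y$. Put
$n_*=\lfloor h\eps_\alpha\rfloor$. Both $n_*$ and $\lfloor y_0\rfloor$ lie in
$H^\circ_{m+1}$. Choose $q\in Q^\circ$ such that $E^\circ_q$ contains them and
includes $E^\circ_{q_\alpha}$. Then, for every $y\in Y$,
$$
y'=\Bigl\lfloor\frac{n_{\eta_y}-n_{\eta_{y_0}}}{n_*}\Bigr\rfloor
+\lfloor y_0\rfloor\ \in\ E^\circ_q.
$$
To compare $y'$ with $y$, put
$\Delta=(t_{\eta_y}-t_{\eta_{y_0}})/\eps_\alpha\in O$. We have
$$
|n_{\eta_y}-n_{\eta_{y_0}}-n_*\Delta|\le|\Delta|+2\in O.
$$
On the other hand $n_*$ exceeds all of $O$, because $h$ does and
$\eps_\alpha$ is a unit of $O$. So $y'\sim\Delta+y_0$, and
$\Delta+y_0\sim y$ by \eqref{summ}.

In particular the hyperinteger $y'$ is bounded by an element of $K_1$, so it
lies in $K_1^\circ$. By transfer of Lemma~\ref{trace}, $y'\in Z^m_P$ for
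$P=P^\circ(q)$, and this $P$ does not depend on $y$.
\end{proof}

\begin{lemma}\label{suf}
Let $P\in\cP^\circ$ and $|J|=\chi^+$. Suppose that each $r_j$, $j\in J$, is
$\sim$ to an element of $Z^m_P$. Then $\{r_j:j\in J'\}$ is $m$-summable for
some $J'\subseteq J$ of cardinality $\chi^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{later}(iii), we may write $P=g^\circ(e_0)$ and
$r_j\sim f_j^\circ(e_j)\in Z^m_P$, where $g:\sigma\to\cP$ and
$f_j:\sigma\to\Z(K_1)$. Since $|\sigma^\circ|\le\chi$, the element $e_j$ has a
constant value $e$ on a set $J'$ of size $\chi^+$.

Let $Y=\{r_j:j\in J'\}$. For $y\in Y$ choose $j\in J'$ with $y=r_j$, and define
$F_y$ on $\sigma\times\sigma$ by
$$
F_y(\xi,\zeta)=
\begin{cases}
f_j(\zeta)&\text{if }f_j(\zeta)\in B^m_{g(\xi)},\\
0&\text{otherwise.}
\end{cases}
$$
Then $F_y^\circ(e_0,e)=f_j^\circ(e)\sim y$.

For $\eta\in Y^{\lambda_m}$, the sequence
$\eta_{\xi\zeta}:\alpha\mapsto F_{\eta(\alpha)}(\xi,\zeta)$ belongs to
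$\cT_m$. Fix one tree block of segment $m$. Let $t'_\eta\in(H'_m)^\circ$ be
the value at $(e_0,e)$ of the extension of the map
$(\xi,\zeta)\mapsto t_{\eta_{\xi\zeta}}$. If $\eta\res\alpha=\nu\res\alpha$,
then $\eta_{\xi\zeta}\res\alpha=\nu_{\xi\zeta}\res\alpha$ for all
$\xi,\zeta$. By transfer of \eqref{tree}, the elements $t'_\eta$ and the
generators $\eps_\alpha$ of this block satisfy \eqref{summ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $c\in X$ and $d=\varphi(c)\in K\setminus X$. Fix $a\in A$ and put
$$
J=\{(\xi,c,a):\xi<\chi^+\}\subseteq I.
$$
For $m\le4$ the set $Y_m=\{\ell^m_j:j\in J\}$ is $m$-summable, and hence so is
$\varphi[Y_m]$. As $Y_m\subseteq K_0$, the elements of $\varphi[Y_m]$ have
weight at most $\vartheta$, by \eqref{weight} and \eqref{bound}. They are
therefore bounded in absolute value by $u_{(\vartheta^+,c,a)}\in K_1$.

Apply Lemma~\ref{nec} four times and take the union of the four members of
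$\cP^\circ$ obtained. This gives $P\in\cP^\circ$ and elements
$f^m_j\in Z^m_P$ with $f^m_j\sim\varphi(\ell^m_j)$, for $j\in J$ and $m\le4$.
Since
$$
\varphi(\ell^3_j)=\varphi(x_j)+\varphi(y_j),\qquad
\varphi(\ell^4_j)=\varphi(x_j)+d\,\varphi(y_j),
$$
the elements $f^1_j,\dots,f^4_j$ satisfy the inequalities of Lemma~\ref{web}
with $C=n(1+|d|)\in K$, for some standard $n$ depending on $j$. By transfer of
that lemma, $f^1_j\in Z^5_P$.

By Lemma~\ref{suf}, there is $J'\subseteq J$ of size $\chi^+$ such that
$\{\varphi(x_j):j\in J'\}$ is $5$-summable. Applying $\varphi^{-1}$, we see
that $\{x_j:j\in J'\}$ is $5$-summable. By Lemma~\ref{nec}, there is
$P'\in\cP^\circ$ such that each of these $x_j$ differs by a standard integer
from an element of $Z^5_{P'}$, and so belongs to $Z^5_{P'}$.

By transfer of \eqref{notflat}, every $j\in J'$ is a member of $P'$. Write
$P'=g^\circ(e)$ with $g:\sigma\to\cP$. Then
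$J'\subseteq\bigcup_{\xi<\sigma}g(\xi)$. This set has cardinality at most
$\sigma$, a contradiction.
\end{proof}

\section{The iteration}\label{s6}

To apply Proposition~\ref{key} definably, we need a definable well-ordered
list of sets to be marked. Such a list need not separate all hyperintegers.
We therefore tag each hyperinteger with each of its names, and separate the
tagged copies by the bits of the names. We use the polynomial
$\pi(m,n)=(m+n)^2+n$, which is injective on $\N^2$ and commutes with field
automorphisms.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M_0=\R$. Stage $\beta<\rho$ of the tower has three parts.
\begin{enumerate}
\item[(1)] Extend $M_\beta$ by the grid blocks along
$T_\beta=\Nm(\N(M_\beta))$. Let $c_\tau$ be the element named by
$\tau\in T_\beta$, and put
$$
b^\beta_{\tau,a}=\pi(u_{\tau,a},c_\tau)\qquad(\tau\in T_\beta,\ a\in A).
$$
These elements are pairwise distinct, since the generators $u_{\tau,a}$ are.
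For $\xi<\theta(\N(M_\beta))$ put
$$
X^\beta_{\xi,0}=\{b^\beta_{\tau,a}:\xi\notin\tau\},\qquad
X^\beta_{\xi,1}=\{b^\beta_{\tau,a}:\xi\in\tau\}.
$$
\item[(2)] Mark $\N(M_\beta)$. Then mark all the non-empty sets
$X^\alpha_{\xi,i}$ with $\alpha\le\beta$, in the lexicographic order of
$(\alpha,\xi,i)$. Each marking is made over the model reached so far.
\item[(3)] Take the ultrapower. The result is $M_{\beta+1}$.
\end{enumerate}
Every step is given by an explicit definition whose only parameter is
$\sigma$. So the union $M$, with all its relations and the embedding of $\R$,
is definable from $\sigma$, and without parameters when $\sigma=\aleph_0$. By
Lemma~\ref{satcom} it is $\sigma^+$-saturated and complete.

Let $\varphi$ be a field automorphism of $M$. If $c\in\N(M)$, choose $\beta$
with $c,\varphi(c)\in M_\beta$. Proposition~\ref{key}, applied to the marking
of $\N(M_\beta)$, gives $\varphi(c)\in\N(M)$. Likewise $\varphi$ maps each
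$X^\alpha_{\xi,i}$ into itself, because that set, if non-empty, is marked at
every stage $\beta\ge\alpha$.

Now let $c\in\N(M_\alpha)$. Take a name $\tau\in T_\alpha$ of $c$ and any
$a\in A$. The element $\varphi(b^\alpha_{\tau,a})$ lies in every
$X^\alpha_{\xi,i}$ which contains $b^\alpha_{\tau,a}$. Hence it equals
$b^\alpha_{\tau,a'}$ for some $a'\in A$, with the same $\tau$. Thus
$$
\pi(\varphi(u_{\tau,a}),\varphi(c))=\pi(u_{\tau,a'},c).
$$
All four arguments belong to $\N(M)$, so $\varphi(c)=c$.

It follows that $\varphi$ fixes the hyperrationals. They are dense in $M$ and
$\varphi$ preserves the order, so $\varphi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
The field automorphisms of a model act faithfully on it and preserve its
linear order. A group with such an action is left-orderable: well-order the
model, and compare two automorphisms at the first point where they differ.

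Conversely, let $\Gamma$ have a left-invariant linear order. Let $M_0$ be the
extension of $\R$ by the grid blocks along $\Gamma$. Left translation of the
indices makes $\Gamma$ act on $M_0$ by $\cL$-automorphisms. The element
$u=u_{1,a}$, for a fixed $a\in A$, has trivial stabilizer.

An action of $\Gamma$ on a model $K$ extends to the marking of any invariant
set $X$. Indeed, $g\in\Gamma$ acts on $I$ by the increasing map
$(\xi,c,a)\mapsto(\xi,gc,a)$, and thereby on $K_1$. It takes $B^m_P$ to
$B^m_{gP}$, so it preserves $\cT_m$. It then extends to $N$ by sending
$t_\eta$ to $t_{g\circ\eta}$ in each tree block and fixing the other new
generators. Actions also extend to ultrapowers and to direct limits.

Build a tower in which stage $\beta$ marks all the $\Gamma$-orbits in
$\N(M_\beta)$, in some well-order, and then takes the ultrapower. Its union
$M$ is complete and $\sigma^+$-saturated, and $\Gamma$ acts faithfully on it
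by $\cL$-automorphisms. By Proposition~\ref{key}, a field automorphism
$\varphi$ maps each element of $\N(M)$ into its own orbit.

For $c\in\N(M)$, apply this to $\pi(u,c)$. We find $g\in\Gamma$ with
$\varphi(u)=gu$ and $\varphi(c)=gc$. The first equation determines $g$
independently of $c$. So $\varphi$ agrees with $g$ on $\N(M)$, and therefore
on $M$.
\end{proof}

\section{Varia}\label{s7}

\begin{enumerate}
\item The proof of Theorem~\ref{main} works with any model as $M_0$. So every
model, including that of \cite{ks}, has a complete $\sigma^+$-saturated
elementary extension which is rigid as a field and is definable from the given
model and $\sigma$.

\item The ring of hyperintegers and the field of hyperrationals of $\aR$ are
rigid as well. An automorphism of either preserves the order, by the four
squares theorem. It therefore extends to the completion of the hyperrationals,
which is $\aR$.

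\item Theorem~\ref{main} cannot be improved in two natural directions. First,
a non-archimedean real closed field which is saturated in its own cardinality
is not rigid, since all its positive infinite elements have the same type.
Second, $\ZFC$ does not prove that $\aR$ has a definable infinite
hyperinteger. Such an element would define a non-principal ultrafilter on
$\N$, and consistently there is no definable one \cite{sol}.

\item Our fields are very large, since every marking involves exponentiation
of the cardinality. We do not know the least possible size of a definable
rigid countably saturated model. The proof of Proposition~\ref{key} uses
$\varphi^{-1}$, and we also leave open whether $\ZFC$ provides a definable
countably saturated model with no proper field embedding into itself.
\end{enumerate}

\end{document}
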